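\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\rm(\roman*)},leftmargin=8mm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\bp}{\mathsf{bp}}
\newcommand{\xc}{\mathsf{xc}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\dist}{\mathsf{dist}}

\begin{document}

\title{The extension complexity of planar multiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that multicommodity flows in plane digraphs have linear programming formulations of nearly linear size when demands join terminals on common faces. So does the cut cone of every graph with no $K_5$ minor. The proof rests on a biclique partition for the three-dimensional grid order, whose size is optimal up to a constant factor.
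\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Let $M$ be a bipartite graph. We write $\bc(M)$ for the least number of complete bipartite subgraphs, or \emph{bicliques}, that cover $E(M)$, and $\bp(M)$ for the least number that partition $E(M)$. The \emph{extension complexity} $\xc(Q)$ of a polyhedron $Q$ is the least number of inequalities in a linear system whose solution set projects onto $Q$, where equations are not counted. Yannakakis~\cite{Yan91} linked these notions: biclique covers of a slack matrix bound $\xc(Q)$ from below, and biclique partitions can be used to build small formulations.

Guo, Huynh and Macchia~\cite{GHM18} determined the biclique covering number of every two-dimensional grid, naming polyhedral combinatorics among their motivations. The polyhedral question is how large a linear program must be to describe flows and cuts in a grid, or in any planar graph. For spanning trees, Williams~\cite{Wil02} proved that linear size suffices. For multicommodity flows much less is known. With $m$ edges and $k$ terminals, the usual formulation has size $O(km)$. This is of order $m^{3/2}$ for a square grid with terminals along its boundary. The cut cone of an $n$-vertex planar graph has a formulation of polynomial size by work of Barahona~\cite{Bar93}. Nguyen, Minoux and Nguyen~\cite{NMN17} gave one of size $O(n^2)$, and reached linear size for series-parallel graphs. Triangle inequalities combined with nested dissection~\cite{LRT79} give $O(n^{3/2})$. We know of no better general bound for either problem.

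In this paper, we lower the exponent $3/2$ to $1$, up to logarithmic factors. Let $G=(V,E)$ be a loopless digraph and let $H$ be a family of ordered pairs of distinct vertices, called \emph{demands}. The \emph{multiflow cone} $\MF(G,H)$ consists of all $(c,d)\in\mathbb R_+^E\times\mathbb R_+^H$ such that one can simultaneously send $d_{st}$ units of flow from $s$ to $t$, for all $st\in H$, within the capacities $c$. The \emph{size} of $(G,H)$ is the number of coordinates, $N=|E|+|H|$. We call $(G,H)$ \emph{facial} if $G$ is weakly connected and plane, each face $f$ has a set $T_f$ of terminals on its boundary, and $H$ has one demand for each face $f$ and each ordered pair of distinct vertices of $T_f$. Our main theorem is as follows.

\begin{thm}\label{thm:main}
Every facial instance $(G,H)$ of size $N\ge2$ satisfies
\[
\xc(\MF(G,H))=O(N\log^4N).
\]
Moreover, there are grids, with all terminals on the outer face, for which $\xc(\MF(G,H))=\Omega(N\log N)$.
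\end{thm}

Undirected edges and vertex capacities are covered as well, since they amount to $O(N)$ linear constraints on $c$. Thus Theorem~\ref{thm:main} applies to the instances of Okamura and Seymour~\cite{OS81}, where only one face has terminals. After adding arcs of capacity zero, it applies to those of Seymour~\cite{Sey81a}, where $G+H$ is planar. In general, the cut condition does not characterize feasibility of facial instances, even undirected ones (see~\cite{Kum22}). Small separators do not explain the theorem either: some non-planar instances with only $O(\sqrt N)$ vertices need $\Omega(N^{3/2})$ inequalities (Lemma~\ref{lem:xclower}).

Recall that the \emph{cut cone} of a graph is generated by the incidence vectors of its cuts.

\begin{cor}\label{cor:cut}
The cut cone of every $n$-vertex graph with no $K_5$ minor has extension complexity $O(n\log^4n)$.
\end{cor}

Both bounds in Theorem~\ref{thm:main} come from one biclique problem. Let $M_n$ be the bipartite graph whose sides are two copies of $[n]^3$, where $x$ on the left is adjacent to $y$ on the right if either $x_i\ge y_i$ for all $i$, or $x_i<y_i$ for all $i$. Either kind of edge alone requires at least $(n-1)^3$ bicliques. Together they require far fewer.

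\begin{thm}\label{thm:order}
Both $\bc(M_n)$ and $\bp(M_n)$ are $\Theta(n^2\log n)$.
\end{thm}

From Theorem~\ref{thm:order} we derive a polyhedral counterpart of the quadratic-time min-plus product of Monge matrices~\cite{SMAWK87}. The idea of treating boundary distances in a planar graph recursively, as a collection of Monge blocks, is due to Fakcharoenphol and Rao~\cite{FR06}. Their shortest path algorithm adapts to the arc lengths, whereas a formulation must be fixed in advance. We do not determine the correct power of $\log N$. Our proof also says nothing about demands between different faces, or about the cut polytope.

\section{Main result}\label{sec:proof}
Logarithms are binary, and a \emph{dyadic interval} is a set $\{a2^t+1,\dots,(a+1)2^t\}$ with integers $a,t\ge0$. Consider a family of nonnegative functions on a finite set. Its \emph{rank} is the least number of nonnegative functions whose nonnegative combinations include the whole family. Rank is subadditive when we split the family, split the domain, or write each member as a sum. It does not increase under a fixed linear map with nonnegative coefficients.

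We use the conic form of Yannakakis' theorem~\cite{Yan91}. Let $Q$ be the cone generated by a finite set $Z$, and let $Q^*$ be the cone of linear functionals that are nonnegative on $Q$. Then
\begin{equation}\label{eq:yan}
\xc(Q)=\xc(Q^*)=\text{the rank of $Q^*$ as a family of functions on $Z$.}
\end{equation}
Indeed, if each $\psi\in Q^*$ equals $\sum_{i\le r}b_i(\psi)g_i$ on $Z$, with $b_i,g_i\ge0$, then $Q$ is the projection of the system $y\ge0$, $\psi(z)=\sum_ib_i(\psi)y_i$ ($\psi\in Q^*$). Conversely, deleting the constant terms from a formulation of $Q$ gives another formulation, and Farkas' lemma yields such a factorization. Factorizations are symmetric in $Q$ and $Q^*$. In particular, $\xc(Q)$ is at least the biclique covering number of any finite induced subgraph of the bipartite graph that joins $z$ to $\psi$ when $\psi(z)>0$.

We begin with the upper bound in Theorem~\ref{thm:order}.

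\begin{lem}\label{lem:partition}
$\bp(M_n)=O(n^2\log n)$.
\end{lem}

\begin{proof}
Let $T$ be the least integer with $2^T\ge2n$. For $0\le t\le T$, define
\[
\pi_t(x)=\left(\Big\lfloor\frac{x_2-x_1+n}{2^t}\Big\rfloor,\Big\lfloor\frac{x_3-x_1+n}{2^t}\Big\rfloor\right).
\]
This map takes at most $4^{T-t}$ values. Write $d=x-y$. Let $E_t$ be the set of pairs $(x,y)$ such that $\pi_t(x)=\pi_t(y)$ and the three numbers $\lfloor d_i/2^{t+2}\rfloor$ are equal. Then $E_0\subseteq\dots\subseteq E_T=E(M_n)$. Since $\pi_0(x)=\pi_0(y)$ implies $d_1=d_2=d_3$, the set $E_0$ splits into at most $4^T$ bicliques. It remains to split each $E_{t+1}\setminus E_t$ into $O(4^T)$ bicliques.

Fix values $\alpha=\pi_t(x)$ and $\beta=\pi_t(y)$ for which $\pi_{t+1}(x)=\pi_{t+1}(y)$. There are at most $4^{T-t+1}$ choices. Now $|d_i-d_1|<2^{t+1}$ for all $i$, so any two of the numbers $q_i=\lfloor d_i/2^{t+2}\rfloor$ differ by at most $1$. The pair $(x,y)$ is in $E_{t+1}$ if and only if the three numbers $\lfloor q_i/2\rfloor$ are equal.

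Suppose $\alpha=\beta$. Then $(x,y)\in E_{t+1}\setminus E_t$ if and only if $\{q_1,q_2,q_3\}=\{2h,2h+1\}$ for some integer $h$. Equivalently, for some $i$, with indices modulo $3$,
\[
q_i\text{ is even and }q_{i+1}=q_i+1.
\]
At most one $i$ has this property.

Suppose $\alpha\ne\beta$. Then $d_2-d_1$ or $d_3-d_1$ has a fixed sign. So there is an ordering $i,j,k$ of the indices, depending only on $\alpha$ and $\beta$, with $q_i\ge q_j$. Hence $(x,y)\in E_{t+1}\setminus E_t$ if and only if
\[
q_k\text{ is even and }q_j\ge q_k,\qquad\text{or}\qquad q_k\text{ is odd and }q_i\le q_k.
\]

In both cases we have at most three mutually exclusive conditions. Each is determined by two of $q_1,q_2,q_3$ modulo $4$, and thus by two coordinates of $d$ modulo $2^{t+4}$. After fixing the same two coordinates of $x$ modulo $2^{t+4}$, it is a condition on $y$ alone, and so it defines a biclique. The number of bicliques is at most $4^{T-t+1}\cdot3\cdot4^{t+4}=O(4^T)$.
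\end{proof}

The matching lower bound is a weighting argument, a method also used in~\cite{AFFHM17}. Since $\bc(M_n)$ is nondecreasing in $n$, it completes the proof of Theorem~\ref{thm:order}.

\begin{lem}\label{lem:cover}
If $n$ is a power of $2$, then $\bc(M_n)\ge\frac12n^2\log n$.
\end{lem}

\begin{proof}
For each $(i,j)\in[n]^2$ and each dyadic interval $I=\{a,\dots,b\}\subseteq[n]$, give weight $|I|$ to the edge from $x=(i,j,b)$ to $y=(i,j,a)$. The total weight is $n^3(1+\log n)$.

Suppose two weighted edges $xy$ and $x'y'$ lie in one biclique, so that $xy'$ and $x'y$ are edges. If $(i,j)=(i',j')$, then $b\ge a'$ and $b'\ge a$. So $I$ and $I'$ intersect, and one strictly contains the other. Otherwise we may assume $i<i'$ or $j<j'$. Then the edge $xy'$ forces $b<a'$, so $I$ and $I'$ are disjoint. The intervals of a biclique therefore form chains whose largest members are disjoint. Their total size is less than $2n$.
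\end{proof}

Next, we transfer this bound to multiflows. The cone $\MF(G,H)$ is generated by the vectors $(\chi^e,0)$ for $e\in E$ and $(\chi^P,\chi^{st})$ for $st\in H$ and $P$ an $s$--$t$ path, where $\chi$ denotes an incidence vector. Its dual consists of the functionals $\ell\cdot c-\delta\cdot d$ with
\begin{equation}\label{eq:dual}
\ell\ge0\qquad\text{and}\qquad\delta_{st}\le\dist_\ell(s,t)\quad\text{for all }st\in H.
\end{equation}

\begin{lem}\label{lem:xclower}
There are arbitrarily large instances such that
\begin{enumerate}
\item $G$ is a grid, the terminals lie on its outer face, and $\xc(\MF(G,H))=\Omega(N\log N)$;
\item $G$ is not planar, has $O(\sqrt N)$ vertices, and $\xc(\MF(G,H))=\Omega(N^{3/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
For $X\subseteq V$, let $\ell$ and $\delta$ indicate the arcs and the demands with exactly one end in $X$. This functional satisfies~\eqref{eq:dual}. It is positive on a path exactly when the path switches at least twice between $X$ and its complement.

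For (i), take the grid on $\{0,\dots,n+1\}\times[2n]$, with both orientations of each edge and with all outer vertices as terminals. Here $N=\Theta(n^2)$. For $x,y\in[n]^3$, let $P_x$ be the path that joins $(0,x_1)$, $(x_2,x_1)$, $(x_2,n+x_3)$ and $(n+1,n+x_3)$ by straight segments, and let
\[
X_y=\{(a,b):a<y_2\text{ and }b\ge y_1\}\cup\{(a,b):b\ge n+y_3\}.
\]
The first vertex of $P_x$, the vertex $(x_2,n)$, and the last vertex lie in $X_y$ exactly when $x_1\ge y_1$, $x_2<y_2$, and $x_3\ge y_3$, respectively. Split $P_x$ at $(x_2,n)$. Each half switches at most once, since a horizontal and a vertical switch require opposite outcomes of the test $x_2<y_2$. So $P_x$ switches twice if and only if $xy\in E(M_n)$, and Lemma~\ref{lem:cover} applies.

For (ii), take three copies of $[n]$, all arcs from each copy to the next, and all demands from the first to the third. Here $N=3n^2$. To the path $(s,u,v)$ assign the set consisting of $s$, all $u'<u$ in the second copy, and all $v'\le v$ in the third. A path $(s',u',v')$ switches twice if and only if either $s'=s$, $u'\ge u$, $v'\le v$, or $s'\ne s$, $u'<u$, $v'>v$. Thus each path switches twice for its own set, and no two distinct paths do so for each other's sets. Hence $n^3$ bicliques are needed.
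\end{proof}

We turn to the upper bound in Theorem~\ref{thm:main}. A matrix $A$ with ordered rows and columns is \emph{Monge} if $A(i,j)+A(i',j')\le A(i,j')+A(i',j)$ whenever $i<i'$ and $j<j'$. It is \emph{$\pm$Monge} if $A$ or $-A$ is Monge.

\begin{lem}\label{lem:monge}
Let $1\le p\le q$. Let $X_1,X_2,X_3$ be ordered sets, two of size at most $p$ and one of size at most $q$. The nonnegative functions on $X_1\times X_2\times X_3$ of the form
\[
F(i,j,k)=A(i,j)+B(j,k)-C(i,k),
\]
where $A$ and $B$ are $\pm$Monge, form a family of rank $O(pq\log(2p))$.
\end{lem}

\begin{proof}
By cutting the largest set into $O(q/p)$ intervals, we may assume $p=q$. By reversing $X_1$ or $X_3$, at the cost of a factor $4$, we may assume $A$ and $B$ are Monge. Define
\[
C_0(i,k)=\min_j\big(A(i,j)+B(j,k)\big),\qquad B_0(j,k)=\max_i\big(C_0(i,k)-A(i,j)\big).
\]
Both matrices are Monge. For $C_0$, let $i<i'$ and $k<k'$, and let $j,j'$ attain $C_0(i,k')$ and $C_0(i',k)$. Apply the Monge inequality of $B$ if $j\le j'$, and that of $A$ otherwise. For $B_0$, let $j<j'$ and $k<k'$, and let $i,i'$ attain $B_0(j,k)$ and $B_0(j',k')$. Apply the Monge inequality of $C_0$ if $i\le i'$, and that of $A$ otherwise.

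The functions $C_0-C$ and $B-B_0$ are nonnegative and depend on two variables, so they contribute rank at most $2p^2$. What remains of $F$ is $F_0=A+B_0-C_0\ge0$. It has a zero for each fixed $(i,k)$, and a zero for each fixed $(j,k)$. Identify $X_2$ with an interval of integers and write
\[
F_0(i,h+1,k)-F_0(i,h,k)=\alpha_h(i)+\beta_h(k),
\]
where $\alpha_h$ and $\beta_h$ are the increments of $A$ and $B_0$. Both are nonincreasing functions.

Fix $i,k$ and $j_0$ with $F_0(i,j_0,k)=0$. We show that $\alpha_h(i)+\beta_h(k)\ge0$ for $h\ge j_0$. Choose $i'$ with $F_0(i',h,k)=0$. If $i'\ge i$, then $\alpha_h(i)+\beta_h(k)\ge\alpha_h(i')+\beta_h(k)\ge0$. If $i'<i$, then
\[
F_0(i,h,k)-F_0(i,j_0,k)\le F_0(i',h,k)-F_0(i',j_0,k)\le0.
\]
So $F_0(i,h,k)=0$, and the increment is again nonnegative. Symmetrically, it is nonpositive for $h<j_0$. With $z^\pm=\max(\pm z,0)$, we obtain
\[
F_0(i,j,k)=\sum_{h<j}\big(\alpha_h(i)+\beta_h(k)\big)^++\sum_{h\ge j}\big(\alpha_h(i)+\beta_h(k)\big)^-=\sum_h\int_{\mathbb R}g_{h,\lambda}(i,j,k)\,d\lambda,
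\]
where $g_{h,\lambda}$ indicates that the conditions $\alpha_h(i)>\lambda$, $j>h$ and $\beta_h(k)\ge-\lambda$ all hold or all fail. After reversing $X_1$ and $X_3$, each condition defines a final segment. So $g_{h,\lambda}$ is the restriction of the indicator of a neighbourhood in $M_{p+1}$. It is therefore a sum of indicators of left sides of the bicliques from Lemma~\ref{lem:partition}.
\end{proof}

Lemma~\ref{lem:monge} handles paths that pass once from one piece of a graph to the next. In a plane digraph a path may go back and forth many times, and we need some definitions to deal with this.

A \emph{diagram} has an even number of \emph{ports} $1,\dots,m$, placed in this order on a circle and alternately called \emph{entries} and \emph{exits}. It also has a set $\mu$ of disjoint pairs of ports, such that the ports numbered strictly between the two members of a pair are paired among themselves. Thus each pair consists of an entry and an exit, and if $\mu\ne\emptyset$ then some pair consists of consecutive ports. We denote the diagram by $\mu$ as well.

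A \emph{chord} $ab$ goes from an entry $a$ to an exit $b$. Two chords \emph{cross} if their four ends are distinct and interleave. A \emph{route} from $a_1$ to $b_r$ is a sequence of chords $a_1b_1,\dots,a_rb_r$, where $a_1$ and $b_r$ are unpaired and $\{b_i,a_{i+1}\}\in\mu$ for $i<r$. It is \emph{simple} if its ports are distinct and no two of its chords cross. A real function $A$ on the chords is \emph{admissible} if it is nonnegative on every chord whose ends both belong to pairs, and
\begin{equation}\label{eq:cross}
A(a,b)+A(c,d)\ge A(a,d)+A(c,b)\qquad\text{whenever $ab$ and $cd$ cross.}
\end{equation}
By~\eqref{eq:cross}, the chords from one arc of the circle to a disjoint arc form a $\pm$Monge matrix.

Let $A(P)$ be the sum of $A$ over the chords of a route $P$, and let $A^\mu(a,b)$ be the minimum of $A(P)$ over all routes from $a$ to $b$. The \emph{excess} of such a route is $A(P)-A^\mu(a,b)$. Each admissible $A$ gives an excess function on the simple routes. Let $\rho(\mu)$ be the rank of this family, and let $\rho(m)$ be the maximum of $\rho(\mu)$ over all diagrams with at most $m$ ports.

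\begin{lem}\label{lem:diagram}
$\rho(m)=O(m^2\log^3m)$.
\end{lem}

\begin{proof}
Let $\mu$ be a diagram with at most $m$ ports, and let $\Sigma$ be an interval of ports containing at least one pair. Let $\nu$ be the diagram that keeps all ports but only the pairs contained in $\Sigma$. Let $\mu-\nu$ be obtained from $\mu$ by deleting these pairs together with their ports.

\begin{clm}\label{clm:split}
If $A$ is admissible for $\mu$, then $A^\nu$ is admissible for $\mu-\nu$. Moreover, $\rho(\mu)\le\rho(\nu)+\rho(\mu-\nu)$.
\end{clm}

\begin{subproof}
A route $P$ of $\mu$ is a concatenation of routes of $\nu$. Replacing each by a single chord gives a route $P'$ of $\mu-\nu$. Hence $A^\mu=(A^\nu)^{\mu-\nu}$. Also, the excess of $P$ is the sum of the excesses of its parts and the excess of $P'$ under $A^\nu$. So it suffices to show that $A^\nu$ is admissible, and that $P'$ is simple if $P$ is.

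By deleting pairs one at a time, we may assume that $\nu$ consists of an exit $o$ and an entry $i$ that are consecutive. Then
\[
A^\nu(a,b)=\min\{A(a,b),\ A(a,o)+A(i,b)\},
\]
and the nonnegativity condition is inherited. If $cd$ crosses $ab$, then it crosses $ao$ or $ib$. This shows that simplicity is preserved. For~\eqref{eq:cross}, let $ab$ and $cd$ cross. If both minima are attained by the first term, apply~\eqref{eq:cross} for $A$. If both are attained by the second, exchange $ib$ and $id$. In the remaining case, say that only $ab$ uses the second term. Apply~\eqref{eq:cross} to $cd$ and to the one of $ao,ib$ that it crosses.
\end{subproof}

Let $\Delta$ be the set of ports outside $\Sigma$. The key step is to replace $\Delta$ by a set of only $|\Sigma|$ ports. Assume for now that $|\Delta|\ge3$. Picture $\Sigma$ on a lower horizontal line and $\Delta$ on an upper one. Form a diagram $\hat\nu$ from $\nu$ by replacing $\Delta$ with a copy $\Sigma'=\{j':j\in\Sigma\}$, where $j'$ is directly above $j$ and has the opposite type.

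A \emph{lift} of $j'\in\Sigma'$ is a port of $\Delta$ of the same type as $j'$. Its \emph{cost} is the value of $A$ on the chord between that port and $j$. The only lift of a port of $\Sigma$ is the port itself, at cost $0$. A lift of a chord $ab$ of $\hat\nu$ is a chord $\tilde a\tilde b$ whose ends are lifts of $a$ and $b$. If $a,b\in\Sigma'$, we also require that $\tilde a,\tilde b$ have the same left-to-right order as $a,b$. Lifts exist because types alternate and $|\Delta|\ge3$. For $A$ admissible for $\nu$, define
\[
\hat A(a,b)=\max_{\tilde a\tilde b}\big(A(\tilde a,\tilde b)-\operatorname{cost}(\tilde a)-\operatorname{cost}(\tilde b)\big).
\]
Then $\hat A$ agrees with $A$ within $\Sigma$, and is $0$ on the chord between $j$ and $j'$.

\begin{clm}\label{clm:compress}
$\hat A$ is admissible for $\hat\nu$.
\end{clm}

\begin{subproof}
All pairs lie in $\Sigma$, so we only need~\eqref{eq:cross}. Let $ab$ and $cd$ cross. Their ends have cyclic order $a,c,b,d$, up to reversal. Choose optimal lifts $\tilde a\tilde d$ and $\tilde c\tilde b$ of $ad$ and $cb$. List from left to right those of the four ends that are in $\Sigma'$.

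If their lifts are strictly in the same order, then $\tilde a\tilde b$ and $\tilde c\tilde d$ are crossing lifts of $ab$ and $cd$. We are then done by~\eqref{eq:cross} for $A$.

Otherwise, two neighbours in the list have lifts that are equal or reversed. These neighbours are adjacent in the cyclic order, and they are neither $a,d$ nor $c,b$. By the symmetry between entries and exits, assume they are $a,c$. Use $\tilde c$ as a lift of $a$, and $\tilde a$ as a lift of $c$. By~\eqref{eq:cross}, the total cost does not increase. Since neither $b$ nor $d$ is between $a$ and $c$ in the list, $\tilde c\tilde b$ is a lift of $ab$ and $\tilde a\tilde d$ is a lift of $cd$. Hence $\hat A(a,b)+\hat A(c,d)\ge\hat A(a,d)+\hat A(c,b)$.
\end{subproof}

\begin{clm}\label{clm:step}
$\rho(\nu)\le\rho(2|\Sigma|)+O(m^2\log^3m)$.
\end{clm}

\begin{subproof}
If $|\Delta|\le2$, then $\nu$ has at most $2|\Sigma|$ ports and there is nothing to prove. Otherwise let $K=\hat A^{\hat\nu}$. By Claims~\ref{clm:split} and~\ref{clm:compress}, both $K$ and $A^\nu$ satisfy~\eqref{eq:cross}.

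Routes with one chord contribute rank at most $m^2$. Let $P$ be a simple route with at least two chords, with first chord $sj$ and last chord $kt$. All its ports, except possibly $s$ and $t$, are in $\Sigma$. Replace $s$ by $j'$ if $s\in\Delta$, and $t$ by $k'$ if $t\in\Delta$. This gives a simple route $\hat P$ of $\hat\nu$. The excesses of the routes $\hat P$ under $\hat A$ contribute rank at most $\rho(2|\Sigma|)$. The excess of $P$ minus that of $\hat P$ is $0$ if $s,t\in\Sigma$, and otherwise it is
\begin{align}
&A(s,j)+K(j',t)-A^\nu(s,t)&&\text{if }s\in\Delta,\ t\in\Sigma,\label{eq:one}\\
&K(s,k')+A(k,t)-A^\nu(s,t)&&\text{if }s\in\Sigma,\ t\in\Delta,\label{eq:two}\\
&A(s,j)+K(j',k')+A(k,t)-A^\nu(s,t)&&\text{if }s,t\in\Delta.\label{eq:three}
\end{align}
In the last case $sj$ and $kt$ do not cross, so $s,t$ have the same left-to-right order as $j,k$.

These expressions are nonnegative for all ports of the right types, subject to this order condition in~\eqref{eq:three}. To see this, take a route attaining the value of $K$. Replace its ends in $\Sigma'$ by the lifts $s$ and $t$, and apply the definition of $\hat A$ to the affected chords. By Lemma~\ref{lem:monge}, the families~\eqref{eq:one} and~\eqref{eq:two} have rank $O(m^2\log m)$.

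For~\eqref{eq:three}, number $\Delta$ and $\Sigma$ from left to right. We treat the case $s<t$ and $j<k$, the other being symmetric. The pair $(s,t)$ lies in a unique block $S\times T$, where $S$ and $T$ are the two halves of a dyadic interval. Likewise $(j,k)$ lies in a block $J\times L$. Fix the sizes $p=|S|$ and $q=|J|$, for which there are $O(\log^2m)$ choices. There are $O(m/p)$ blocks $S\times T$ and $O(m/q)$ blocks $J\times L$. The second and fourth terms of~\eqref{eq:three} are $\pm$Monge on these blocks, and the other two terms are $\pm$Monge on their whole domains. We use only these properties and nonnegativity, so by symmetry we may assume $p\le q$.

For each block $J\times L$, let $C(s,k)$ be the minimum of $A(s,j)+K(j',k')$ over the exits $j\in J$. Then~\eqref{eq:three} is the sum of the two nonnegative functions
\[
A(s,j)+K(j',k')-C(s,k)\qquad\text{and}\qquad A(k,t)-A^\nu(s,t)+C(s,k).
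\]
By Lemma~\ref{lem:monge}, the first has rank $O(mq\log m)$ for each block $J\times L$, with $s$ ranging over all entries of $\Delta$. The second has rank $O(pq\log m)$ for each pair of blocks, with $t$ as the middle variable. The total for fixed $p$ and $q$ is $O(m^2\log m)$.
\end{subproof}

Now cut the ports of $\mu$ into $200$ intervals $I_1,\dots,I_{200}$ of size at most $\lceil m/200\rceil$. While pairs remain, choose a pair that is consecutive among the remaining ports, say with members in $I_a$ and $I_b$, where $a\le b$. The remaining ports of $I_a\cup I_b$ form an interval $\Sigma$. Apply Claims~\ref{clm:split} and~\ref{clm:step} to $\Sigma$, and delete the pairs it contains.

No choice of $(a,b)$ is repeated. The choices with $a<b$ are the edges of an outerplanar graph on $200$ vertices, since pairs do not interleave. So there are at most $600$ steps. For $m\ge800$ we have $2|\Sigma|\le m/40$, and therefore
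\[
\rho(m)\le600\,\rho(\lfloor m/40\rfloor)+O(m^2\log^3m).
\]
The lemma follows since $600<40^2$.
\end{proof}

To apply Lemma~\ref{lem:diagram}, we cut a plane graph into discs. Let $\Gamma$ be a connected loopless graph on the sphere with at least two vertices. The curves and arcs that we draw are simple, avoid the vertices, and cross edges transversally. We write $|\gamma|$ for the number of crossings of $\gamma$ with $\Gamma$. A finite family of disjoint closed curves divides the sphere into \emph{regions}. The \emph{holes} of a region are the closed discs that make up its complement. A \emph{vertex disc} is a small disc around a vertex that meets only the initial segments of its edges.

\begin{lem}\label{lem:join}
Let $R$ be a region containing no vertex, whose boundary crosses $\Gamma$ a total of $\sigma$ times. Any nonempty set of holes of $R$ can be ordered as $D_1,\dots,D_r$ so that there are disjoint arcs $\alpha_i$ through $R$, from $D_i$ to $D_{i+1}$, with $\sum_i|\alpha_i|\le\sigma$.
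\end{lem}

\begin{proof}
The holes of $R$ and the $\sigma/2$ edge segments in $R$ are the vertices and edges of a plane multigraph. Add edges to make it connected, and choose a spanning tree. The boundary of a thin neighbourhood of the tree crosses each segment at most twice, and runs alongside every hole. Following it from each chosen hole to the next gives the arcs.
\end{proof}

We also need the planar separator theorem with costs~\cite{Dji00,ADGM06}. It states that a planar graph with nonnegative vertex weights and costs has a set of vertices of total cost $O\big((\sum_v\operatorname{cost}(v)^2)^{1/2}\big)$ whose deletion leaves no component with more than $2/3$ of the total weight.

\begin{lem}\label{lem:curves}
Let $W=\sum_v\deg(v)^2$. There is a family $\mathcal C$ of disjoint closed curves with the following properties:
\begin{enumerate}
\item every region containing a vertex is the interior of a vertex disc;
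\item every region is bounded by at most four curves;
\item $\sum_{\gamma\in\mathcal C}|\gamma|^2=O(W\log W)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $X\subseteq V(\Gamma)$, let $w(X)=\sum_{v\in X}\deg(v)^2$ and let $e(X)$ be the number of edges leaving $X$. We build a rooted tree of connected vertex sets, with root $V(\Gamma)$ and singletons as leaves. If $|X|\ge2$, apply the separator theorem twice to $\Gamma[X]$, with degrees in $\Gamma$ as costs. We obtain $Z\subseteq X$ with $\sum_{v\in Z}\deg(v)=O(\sqrt{w(X)})$ such that each component $Y$ of $\Gamma[X]-Z$ has $w(Y)\le\frac23w(X)$ and meets at most $\frac23e(X)$ of the edges leaving $X$. The children of $X$ are these components and the singletons of $Z$. Each vertex lies in $O(\log W)$ sets, so $\sum_Xw(X)=O(W\log W)$.

For a component $Y$, write $e(Y)=a_Y+b_Y$, counting the edges that leave $X$ and the edges that end in $Z$. Since $(a+b)^2\le\frac54a^2+5b^2$, summing over the components gives
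\[
\sum_Ye(Y)^2\le\tfrac56e(X)^2+O(w(X)).
\]
Sum this over the internal nodes $X$. As $e(V(\Gamma))=0$, we get $\sum_Xe(X)^2=O(W\log W)$.

For each node $X$, draw the boundary curves of a thin neighbourhood of $\Gamma[X]$. We choose the neighbourhoods of the children to be disjoint and interior to that of their parent. The curves of $X$ have $e(X)$ crossings in total, and (i) holds. The curves of an internal node $X$ and its children have $O(e(X)+\sqrt{w(X)})$ crossings. Hence $\sum_R\sigma(R)^2=O(W\log W)$, where $R$ ranges over the regions with no vertex and $\sigma(R)$ counts the crossings on the boundary of $R$. So (iii) holds. To obtain (ii), it suffices to subdivide each such $R$ by curves with $\sum|\gamma|^2=O(\sigma(R)^2)$.

Apply Lemma~\ref{lem:join} to all holes $D_1,\dots,D_r$ of $R$. Give $i\in[r]$ the weight $|\partial D_i|+2|\alpha_i|$, where $|\alpha_r|=0$. The total weight is at most $3\sigma(R)$. Split $[r]$ into a weighted median and the two intervals on either side of it, each of at most half the total weight, and recurse on these intervals. For each resulting interval $\{a,\dots,b\}\ne[r]$ with $a<b$, draw the boundary of a thin neighbourhood of $D_a\cup\alpha_a\cup\dots\cup D_b$, nesting these curves as the intervals are nested. Each new region has at most four boundary curves. The number of crossings of a curve is at most the weight of its interval. The intervals at depth $h$ are disjoint and have weight at most $3\sigma(R)/2^h$. Thus the new curves satisfy $\sum|\gamma|^2\le\sum_h9\sigma(R)^2/2^h=O(\sigma(R)^2)$.
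\end{proof}

The next lemma finishes the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:upper}
If $(G,H)$ is facial of size $N\ge2$, then $\xc(\MF(G,H))=O(N\log^4N)$.
\end{lem}

\begin{proof}
A functional satisfying~\eqref{eq:dual} takes the value $\ell_e$ on $(\chi^e,0)$, and the value
\[
\big(\ell(P)-\dist_\ell(s,t)\big)+\big(\dist_\ell(s,t)-\delta_{st}\big)
\]
on $(\chi^P,\chi^{st})$. The values $\ell_e$ and the second summand contribute rank at most $N$. By~\eqref{eq:yan}, it remains to bound the rank of the functions $P\mapsto\ell(P)-\dist_\ell(s,t)$, for $\ell\ge0$.

Start with the underlying undirected graph of $G$. In each face $f$ with $|T_f|\ge2$, add a \emph{hub} adjacent to the vertices of $T_f$. Then expand each vertex of $G$ into a tree, preserving planarity, so that all vertices other than hubs have degree at most $3$. The resulting graph $\Gamma$ has $W=O(N)$. Let $\mathcal C$ be given by Lemma~\ref{lem:curves}.

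Replace each edge of $\Gamma$ by two opposite arcs drawn side by side, each having the other on its left. Given $\ell$, the arcs of $G$ keep their lengths, the arcs of the expansion trees get length $0$, and all other arcs get a length greater than $\ell(E)$. We regard the length of an arc as concentrated inside the vertex disc of its head.

For a closed disc $D$, the points where arcs enter and leave $D$ are its entries and exits. They alternate along $\partial D$. A \emph{$D$-path} is a simple directed path in $D$ from an entry to an exit. For such a path $P$, let $\dist_D(P)$ be the least length of a $D$-path with the same ends. We call $\ell(P)-\dist_D(P)$ its \emph{excess}. Let $D$ be the closure of the complement of the vertex disc of the hub in $f$. Each path $P$ of $G$ between terminals $s,t\in T_f$ extends to a $D$-path with excess $\ell(P)-\dist_\ell(s,t)$. It therefore suffices to bound the rank of the excess, as a function on all pairs $(D,P)$ with $\partial D\in\mathcal C$.

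In a vertex disc every excess is $0$. For any other $D$ with $\partial D\in\mathcal C$, let $R$ be the region inside $D$ that borders $\partial D$. Let $D_1,\dots,D_r$ be the holes of $R$ contained in $D$, so that $r\le3$. If $r=0$, then again every excess is $0$. Otherwise, join these holes using Lemma~\ref{lem:join}, and let $D^*$ be a thin neighbourhood of the holes and the joining arcs. This is a disc with $m\le6\sigma(R)$ ports. The digraph inside $D^*$ is the disjoint union of the digraphs inside the $D_i$ and some segments of length $0$. So the excess of a $D$-path $P$ is the sum of the excesses of its subpaths in $D_1,\dots,D_r$, plus
\[
J_D(P)=\sum_{P'}\dist_{D^*}(P')-\dist_D(P),
\]
where $P'$ ranges over the components of $P\cap D^*$.

\begin{clm}\label{clm:local}
The functions $J_D$, for $\ell\ge0$, form a family of rank at most $\rho(m)$.
\end{clm}

\begin{subproof}
The digraph meets the annulus between $\partial D^*$ and $\partial D$ in disjoint segments of length $0$. If $P$ misses $D^*$, then $J_D(P)=0$. So assume that some segment joins the two boundary curves, and number the ports of $D^*$ starting from its end. Pair two ports of $D^*$ if a segment of the annulus joins them. By planarity this is a diagram $\mu$. The components of $P\cap D^*$ are disjoint, so their ends define a simple route.

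Temporarily add $\partial D^*$ as a directed cycle through the ports, making each of its arcs longer than all existing arcs together. Let $A(a,b)$ be the resulting distance within $D^*$. It is finite and nonnegative. It satisfies~\eqref{eq:cross}, since paths along crossing chords meet, and we can exchange their final parts. Thus $A$ is admissible. The added arcs are too long to affect a distance that was already finite. Hence $J_D(P)$ is the excess of the route of $P$ under $A$.
\end{subproof}

By induction on the nesting of the discs, the excess of every pair $(D,P)$ is a sum of values $J_{D'}(P')$. Which values occur depends on $D$ and $P$, but not on $\ell$. Each region arises from at most four discs, and each curve borders two regions. By Claim~\ref{clm:local} and Lemmas~\ref{lem:diagram} and~\ref{lem:curves}, the total rank is at most
\[
4\sum_R\rho\big(6\sigma(R)\big)=O\Big(\log^3W\sum_{\gamma\in\mathcal C}|\gamma|^2\Big)=O(N\log^4N).\qedhere
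\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
By a theorem of Seymour~\cite{Sey81b}, the cut cone of a graph with no $K_5$ minor consists of all $x\ge0$ such that $x_e\le x(C\setminus\{e\})$ for every cycle $C$ and every $e\in C$. Equivalently, $x\ge0$ and $x_{st}\le\dist_x(s,t)$ for every edge $st$.

Suppose first that the graph is connected and planar. Replace each edge by two opposite arcs bounding a face, and let its two ends be the terminals of that face. This facial instance has size $O(n)$. The cut cone is the section of its dual cone~\eqref{eq:dual} given by $\ell_{st}=\ell_{ts}=\delta_{st}=\delta_{ts}$. The bound follows from~\eqref{eq:yan} and Lemma~\ref{lem:upper}.

In general, deleting edges projects the cut cone. So we may assume that $n\ge4$ and the graph is edge-maximal with no $K_5$ minor. By Wagner's theorem~\cite{Wag37}, it is built from plane triangulations and copies of an $8$-vertex graph by pasting along edges and triangles. The pieces have $O(n)$ vertices in total. The inequalities for chordless cycles imply those for all cycles, and each chordless cycle lies in one piece. Combining the formulations of the pieces completes the proof.
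\end{proof}

\end{document}
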